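\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\PP{{\mathbf P}}
\def\CC{\mathbb{C}}
\def\Sp{\mathbb{S}}
\def\QQ{\mathbf{Q}}
\def\OO{\mathcal{O}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\I{\mathcal{I}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ob}{ob}

\begin{document}
\title{The rationality of the Prym moduli space of genus $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space $\cR_7$ of \'etale double covers of curves of genus $7$ is rational, which answers a question of Farkas and Verra. The same then holds for the locus of Prym varieties in $\cA_6$. The proof attaches a Cayley octad to a Nikulin surface of genus $7$, and uses it to identify $\cR_7$ birationally with a moduli space of rank two bundles with two pencils of sections on plane cubics.
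\end{abstract}

\maketitle

\section{Introduction}

A Prym curve of genus $g$ is a pair $[C,\eta]$, where $C$ is a smooth complex curve of genus $g$ and $\eta\in \Pic^0(C)$ has order two. Such pairs form an irreducible moduli space $\cR_g$ of dimension $3g-3$. One source of Prym curves is provided by \emph{Nikulin surfaces} of genus $g$. These are $K3$ surfaces $S$ carrying eight disjoint smooth rational curves $N_1,\ldots,N_8$ whose sum is $2e$ for some $e\in \Pic(S)$, and a nef class $C$ of square $2g-2$ orthogonal to them, such that $C,e,N_1,\ldots,N_8$ span a primitive sublattice. We leave the curves $N_i$ unordered and write $\F_g^{\mathfrak N}$ for the resulting $11$-dimensional moduli space.

Farkas and Verra \cite{FV1}, \cite{FV2} discovered that a general Prym curve of genus $7$ has the form $[C,e_{|C}]$ for exactly one Nikulin surface, see also \cite{KLV}. Thus $\cR_7$ is birationally fibred in spaces $\PP^7$ over $\F_7^{\mathfrak N}$. They showed that $\F_7^{\mathfrak N}$ becomes rational when one of the curves $N_i$ is marked, and so obtained a unirational parametrization of $\cR_7$ of degree $8$. In \cite{FV2} they point out that no parametrization of smaller degree is known, and ask whether $\cR_7$ is rational. We answer this question.

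\begin{theorem}\label{main}
The Prym moduli space $\cR_7$ is rational.
\end{theorem}

The Prym map $\cR_7\rightarrow \cA_6$ is generically injective \cite{FS}. Hence the $18$-dimensional locus of Prym varieties among principally polarized abelian sixfolds is rational as well.

The space $\cR_g$ is known to be rational for $g\leq 4$, see \cite{Cat}, \cite{Do1}, and unirational for $g=5,6$, see \cite{ILS}, \cite{Don}, \cite{V1}. It is uniruled for $g=8,9$, see \cite{FV2}, \cite{FV3}. Verra \cite{V2} proved the rationality of $\F_8^{\mathfrak N}$. For curves without a Prym structure, R\'ios Ortiz \cite{RO} has recently shown that $\cM_g$ is stably rational for $g\leq 10$. Theorem \ref{main} does not decide whether $\cM_7$ or $\F_7^{\mathfrak N}$ is rational. Our parametrization is not compatible with the fibration of $\cR_7$ over $\F_7^{\mathfrak N}$, and we do not use any local triviality of that fibration.

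\vskip 4pt

We begin by finding the equations of a Nikulin surface. The system $|C|$ maps $S$ onto a surface $\bar S\subset \PP^7$ with eight nodes, which we take as coordinate points. Let $U$ be a $4$-dimensional vector space. A \emph{Cayley octad} is the base locus $\{p_1,\ldots,p_8\}\subset \PP(U)$ of a general net of quadrics $V\subset \Sym^2U^{\vee}$.

\begin{theorem}\label{equations}
For a general Nikulin surface $S$ of genus $7$ there exist a general Cayley octad $p_1,\ldots,p_8$ and non-zero constants $\lambda_{ij}$, such that the ideal of $\bar S\subset \PP^7$ is generated by the ten components of
$$\gamma(x):=\sum_{i<j}\lambda_{ij}\,x_ix_j\,p_ip_j\in \Sym^2U.$$
The octad and the map $\gamma:\PP^7\dashrightarrow \PP(\Sym^2U)$ are unique up to projectivities of $\PP(U)$.
\end{theorem}

Inverting the coordinates turns a hyperplane section of $\bar S$ into a point $x\in \PP^7$. A general Prym curve therefore determines a net $V$ and a non-degenerate tensor $X=\gamma(x)$. Using $X$, the traceless parts of the quadrics in $V$ become $3\times 3$ matrices, and their determinant defines a plane cubic $E\subset \PP(V)$. We show that the Prym curve is equivalent to linear data on $E$. Let $\cT$ be the moduli space of objects
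$$\Bigl(E,\ \OO_E(1),\ \E,\ \bigl\{(L_+,A_+),(L_-,A_-)\bigr\}\Bigr)$$
of the following kind. The curve $E$ is smooth of genus one. The line bundles $\OO_E(1)$ and $L_{\pm}$ have degree $3$ and satisfy $L_+\otimes L_-\cong\OO_E(2)$. The bundle $\E$ is $\xi\oplus\xi^{-1}$ for some $\xi\in \Pic^0(E)$, and $A_{\pm}\subset H^0(\E\otimes L_{\pm})$ are $2$-dimensional subspaces. The two pairs $(L_\pm,A_\pm)$ are unordered. Like all the moduli spaces below, $\cT$ is considered up to birational equivalence. It is irreducible of dimension $3+8+8-1=18$.

\begin{theorem}\label{model}
There is a birational isomorphism $\Psi:\cR_7\dashrightarrow \cT$.
\end{theorem}

The main step is the computation of the image of $\gamma$. For this we realize $\bar S$ as the linear section of the spinor tenfold spanned by eight pure spinors attached to the octad. The use of this tenfold in genus $7$ is due to Mukai \cite{Mu}. The facts on octads that we need are classical and can be found in \cite[Chapter IX]{DO} and \cite[Section 6.3]{Do2}. Bitangent matrices and Gram matrices of plane quartics, both of which appear in the proof, are studied in \cite{PSV}.

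Theorem \ref{equations} is proved in Section 2 and the image of $\gamma$ is determined in Section 3. We construct $\Psi$ in Section 4 and show in Section 5 that $\cT$ is rational.

\section{Nikulin surfaces and Cayley octads}

Projective spaces parametrize lines. For $x,u\in U$ we set $xu:=\frac12(x\otimes u+u\otimes x)$. Given a net $V$, we write $Q_z$ for the symmetric bilinear form corresponding to $z\in V$. We denote by $Q(x,u)\in V^{\vee}$ the linear form $z\mapsto Q_z(x,u)$, and put $Q(x):=Q(x,x)$.

Assume that $V$ is general. Then no four points of the octad are coplanar, any seven of them determine the eighth, and no non-trivial projectivity preserves $V$. The map $u\mapsto Q(p_i,u)$ induces an isomorphism $U/p_i\cong V^{\vee}$. The octad is self-associated, so we can choose representatives $p_i\in U$ with
\begin{equation}\label{selfass}
p_1^2+\cdots+p_8^2=0.
\end{equation}
Equivalently, the linear relations among the $p_i$ are exactly $\sum_i\phi(p_i)p_i=0$, where $\phi\in U^{\vee}$. We set $Y:=U/p_8$ and denote by $y_1,\ldots,y_7\in Y$ the images of $p_1,\ldots,p_7$. Every general $7$-tuple of points in a plane arises in this way.

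\begin{lemma}\label{cubics}
One can identify $V^{\vee}$ with the space of cubics through $y_1,\ldots,y_7$ so that, for distinct $j,k\leq 7$, the cubic $Q(p_8,p_j)$ is singular at $y_j$ and the cubic $Q(p_j,p_k)$ contains the line $\langle y_j,y_k\rangle$.
\end{lemma}

\begin{proof}
Split $U=Y\oplus \CC p_8$ and identify $V=Y^{\vee}\cong\bigwedge^2Y$. The quadric $Q_z$ takes the value $2t\,z(y)+z(\nu(y))$ at $y+tp_8$, where $\nu:Y\rightarrow Y$ is a quadratic map. The three components of $z_y:=y\wedge \nu(y)\in V$ cut out $y_1,\ldots,y_7$, and we send $w\in V^{\vee}$ to the cubic $w(z_y)$.

The form $Q(p_8,p_j)$ goes to $y\wedge\nu(y)\wedge y_j$. This is singular at $y_j$, because $\nu(y_j)\in \CC y_j$. Now let $y$ be a general point of $\langle y_j,y_k\rangle$. The quadric $Q_{z_y}$ contains the line $\langle p_8,y\rangle$ and the points $p_j,p_k$, all of which lie in one plane. It therefore contains the line $\langle p_j,p_k\rangle$.
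\end{proof}

From now on $S$ is a general Nikulin surface of genus $7$. We set $N:=N_1+\cdots+N_8$ and $H:=C-e$. Besides the birationality of $(S,C)\mapsto [C,e_{|C}]$, we use the following results from \cite[Theorem 1.2 and Section 2]{FV2}.

\begin{itemize}
\item[(a)] The system $|H|$ embeds $S$ in $\PP^5$ as the complete intersection of the net $W:=H^0(\I_S(2))$, and the curves $N_i$ become lines.
\item[(b)] The class $C-N+N_i$ is represented by a rational normal quintic $R_i$. One has $R_i\cdot N_i=0$, and $R_i\cdot N_j=2$, $R_i\cdot R_j=0$ for $j\neq i$.
\item[(c)] The assignment $(S,N_8)\mapsto \bigl(R_8,\{N_j\cap R_8\}_{j\leq 7}\bigr)$ is a birational isomorphism onto the moduli space of smooth rational curves with seven unordered divisors of degree $2$.
\end{itemize}

By (c), the monodromy group acts $2$-transitively on $\{N_1,\ldots,N_8\}$, and the seven points $y_j:=N_j\cap R_8$ of the plane $\Sym^2R_8$ are general. We choose a general octad projecting onto them.

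Let $P$ be a quadric containing $R_8$. Its polar form on $R_8\times R_8$ equals $(s-t)^2P(s,t)$, where $P(s,t)$ is symmetric of bidegree $(3,3)$. As in \cite{FV2}, this identifies $W$ with the space of cubics through $y_1,\ldots,y_7$. Lemma \ref{cubics} then gives $W\cong V^{\vee}$.

A general curve in $|C|$ has general moduli. By \cite{SD}, the surface $\bar S$ is therefore projectively normal, with ideal generated by ten quadrics. Let $x_i\in H^0(\OO_S(C))$ have divisor $R_i+N-N_i$. It vanishes at every node of $\bar S$ except the $i$-th, so the nodes are the coordinate points for $x_1,\ldots,x_8$. For $i\neq j$, dividing $x_ix_j$ by a fixed equation of $N$ gives a section
$$F_{ij}\in H^0(\OO_S(2H)),\qquad \mathrm{div}(F_{ij})=R_i+R_j+N-N_i-N_j.$$
The quadrics through $\bar S$ correspond to the linear relations among the $F_{ij}$.

\vskip 3pt

To study these relations we introduce a bilinear pairing
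$$\langle\ ,\ \rangle:H^0(\OO_S(2H))\times \Pic(S)\longrightarrow W.$$
By definition, $\langle F,D\rangle$ is the image of $F\cdot c_1(D)$ under the coboundary $H^1(\Omega_S(2H))\rightarrow W\otimes H^2(\OO_S)\cong W$ of the conormal sequence of $S\subset \PP^5$.

\begin{lemma}\label{pairing}
Let $D\subset S$ be a smooth rational curve. Up to a non-zero constant, $\langle F,D\rangle$ is the image of $F_{|D}$ under the coboundary of
\begin{equation}\label{conormal}
0\longrightarrow W\otimes \omega_D\longrightarrow N^{\vee}_{D/\PP^5}(2H)\otimes \omega_D\longrightarrow \OO_D(2H)\longrightarrow 0.
\end{equation}
If $D$ is a line, this coboundary is an isomorphism.
\end{lemma}

\begin{proof}
A functional $v\in W^{\vee}$ gives a component $\epsilon_v\in H^1(T_S(-2H))$ of the class of the normal sequence of $S$. Up to sign, $v(\langle F,D\rangle)=(F\epsilon_v)\cup c_1(D)$. Cup product with $c_1(D)$ is, up to a constant, the composition $H^1(T_S)\rightarrow H^1(N_{D/S})\rightarrow H^2(\OO_S)$, see \cite{Bl}. Here $N_{D/S}=\omega_D$ and the second arrow is an isomorphism. The image of $\epsilon_v$ in $H^1(N_{D/S}(-2H))$ is the $v$-component of the class of $0\rightarrow N_{D/S}\rightarrow N_{D/\PP^5}\rightarrow W^{\vee}\otimes \OO_D(2H)\rightarrow 0$, and (\ref{conormal}) is a twist of the dual of this sequence. For a line, the middle term of (\ref{conormal}) is $\OO_{\PP^1}(-1)^{\oplus 4}$.
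\end{proof}

Put $\beta_{ij}:=\langle F_{ij},N-C\rangle\in W$. By Lemma \ref{pairing}, the section $F_{ij}$ pairs to zero with every component of its divisor. Since $R_l=N_l-(N-C)$, we find for $l\notin\{i,j\}$ that
\begin{equation}\label{beta}
\langle F_{ij},N_i\rangle=\langle F_{ij},N_j\rangle=-\langle F_{ij},R_l\rangle=\beta_{ij},\qquad \langle F_{ij},N_l\rangle=0.
\end{equation}
As $F_{ij}$ does not vanish on the line $N_i$, we have $\beta_{ij}\neq 0$.

\begin{proposition}\label{bitangents}
Under $W\cong V^{\vee}$, the vector $\beta_{ij}$ is proportional to $Q(p_i,p_j)$ for all $i\neq j$.
\end{proposition}

\begin{proof}
Let $P\in W$ be non-zero. It defines a nowhere vanishing section of $N^{\vee}_{D/\PP^5}(2H)$. Suppose that this section lies in a subsheaf $\mathcal G\cong\OO_{\PP^1}(1)^{\oplus 2}$. Then $(\mathcal G/P)\otimes \omega_D$ is trivial. Its generator maps to a section $F'\in H^0(\OO_D(2H))$, which is non-zero because $(W/P)\otimes\omega_D$ has no sections. The coboundary of $F'$ lies in $\CC P$. Moreover, $F'$ vanishes at each point where the fibre of $\mathcal G$ maps into the conormal space of $S$. We apply this observation twice.

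First take $D=R_8$, so that $N^{\vee}_{D/\PP^5}(2H)=H^0(\OO_{\PP^1}(3))\otimes \OO_{\PP^1}(3)$, and a quadric $P$ gives the section $s\mapsto P(s,\cdot)$. For $j,k\leq 7$, the cubic $P=Q(p_j,p_k)$ is the union of $\langle y_j,y_k\rangle$ and of the conic $P_2$ through the five other points $y_l$. It lies in $\mathcal G:=P_2\cdot H^0(\OO_{\PP^1}(1))\otimes \OO_{\PP^1}(1)$. If $y_l=s+t$, the conormal space of $S$ at $s$ is $3$-dimensional and consists of binary cubics vanishing at $t$. It thus contains all of them, and in particular the multiples of $P_2(s,\cdot)$. Hence the section $F'$, of degree $10$, vanishes at the ten points of the five divisors $y_l$. It is therefore proportional to $F_{jk|R_8}$, and (\ref{beta}) gives $\beta_{jk}\in \CC P$.

Next take $D=N_j$ and $P=Q(p_8,p_j)$, and write $y_j=s+t$. The tangent hyperplanes to the quadric $P$ along $N_j$ form a pencil, which defines a subsheaf $\mathcal G$ containing $P$. The polar form of $P$ on $R_8\times R_8$ vanishes to second order on the diagonal and, by Lemma \ref{cubics}, at $(s,t)$. All hyperplanes of the pencil thus contain the tangent lines to $R_8$ at $s$ and $t$, hence the tangent planes to $S$ at these points. So $F'$ has divisor $s+t$, as does $F_{8j|N_j}$. We conclude again by (\ref{beta}).
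\end{proof}

\noindent\emph{Proof of Theorem \ref{equations}.}
Write $Q(p_i,p_j)=\lambda_{ij}\beta_{ij}$, where $\lambda_{ij}=\lambda_{ji}\neq 0$. Suppose that the quadric $\sum_{i<j}\lambda_{ij}a_{ij}x_ix_j$ contains $\bar S$. Pairing the corresponding relation among the $F_{ij}$ with $N_i$ gives $\sum_{j\neq i}a_{ij}Q(p_i,p_j)=0$, that is, $\sum_{j\neq i}a_{ij}p_j\in\CC p_i$. After adding suitable diagonal entries, $(a_{ij})$ is a symmetric matrix whose rows are relations among the $p_j$. By (\ref{selfass}), we get $a_{ij}=\theta(p_i,p_j)$ for some $\theta\in \Sym^2U^{\vee}$, and our quadric is $\theta\circ\gamma$. Since $\bar S$ lies on ten independent quadrics, every $\theta$ occurs.

Let $\gamma'$ be a second such presentation, with octad $p_1',\ldots,p_8'$. It differs from $\gamma$ by an automorphism of $\Sym^2U$ sending $[p_ip_j]$ to $[p_i'p_j']$. Restricting this automorphism to $p_8U$, we get a projectivity taking $p_j$ to $p_j'$ for $j\leq 7$, hence also for $j=8$. We may thus assume that $p_i=p_i'$. The automorphism then fixes seven points in general position in each $\PP(p_iU)$, so it is a scalar on each $p_iU$. These spaces meet pairwise and span $\Sym^2U$, so it is a scalar.
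\hfill$\Box$

\vskip 4pt

We rescale the coordinates so that $\lambda_{8j}=1$ for $j\leq 7$. The Zariski tangent space of $\bar S$ at the eighth node is then
\begin{equation}\label{tangent}
T=\Bigl\{(x_1,\ldots,x_7):\sum x_jp_j=0\Bigr\}=\bigl\{(z(y_1),\ldots,z(y_7)):z\in Y^{\vee}\bigr\}.
\end{equation}
The tangent cone at this node is given by a non-degenerate tensor $\kappa\in \Sym^2Y$.

\begin{proposition}\label{kappa}
The $21$ tensors $y_jy_k\otimes y_jy_k$, for $j<k\leq 7$, are linearly independent. After rescaling $\kappa$, one has
\begin{equation}\label{rankone}
\sum_{j<k\leq 7}\lambda_{jk}\ y_jy_k\otimes y_jy_k=\kappa\otimes\kappa.
\end{equation}
The pair consisting of the octad and the conic $\kappa$ is general.
\end{proposition}

\begin{proof}
Suppose that a quadratic form $\theta$ on $\Sym^2Y$ vanishes at all $y_jy_k$. The conic $y\mapsto\theta(y_jy)$ contains six general points, so it is zero. For every $y'$, the conic $y\mapsto \theta(yy')$ then contains all the $y_j$ and is zero too. Thus $\theta$ vanishes on a cubic hypersurface, and $\theta=0$. As $\dim \Sym^2(\Sym^2Y)=21$, the first claim follows.

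The components of the image of $\gamma$ in $\Sym^2Y$ are singular at the eighth node, so their restrictions to $T$ are multiples of $\kappa$. The left side of (\ref{rankone}) therefore lies in $\kappa\otimes \Sym^2Y$. It is symmetric and non-zero, which proves (\ref{rankone}). Consequently the ordered octad and the conic $\kappa$ determine $\bar S$. They depend on $6+5=\dim\F_7^{\mathfrak N}$ moduli, so they are general.
\end{proof}

\section{Pure spinors and the image of $\gamma$}

We consider the quadratic map
$$q:\Sym^2U\longrightarrow \Sym^2V^{\vee},\qquad q(X)(z):=2\tr\bigl((XQ_z)^2\bigr)-\bigl(\tr XQ_z\bigr)^2.$$
Its polar form is given by
\begin{equation}\label{polar}
q(xu,x'u')=Q(x,x')Q(u,u')+Q(x,u')Q(u,x')-Q(x,u)Q(x',u').
\end{equation}
In particular $q(xu)=Q(x)Q(u)$, so $q$ vanishes on the eight spaces $p_iU$. We denote by $\Pi\subset \Sym^2U$ the inverse image of $\CC\kappa\subset \Sym^2Y$. It is a $5$-dimensional space containing $p_8U$.

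A \emph{Gram tensor} of a quartic form on $V$ is a preimage of it under the multiplication map $\Sym^2(\Sym^2V^{\vee})\rightarrow \Sym^4V^{\vee}$. We regard $\det X$ as an element of $(\bigwedge^4U)^{\otimes 2}$.

\begin{lemma}\label{explicit}
The set $q(\Pi)$ is dense in a hyperplane $J=\ker(c)\subset \Sym^2V^{\vee}$, where $c\in \Sym^2V$. Both $c$ and the quadratic form $g:=c\circ q$ on $\Sym^2U$ are non-degenerate. There is a unique quadratic form $h:J\rightarrow (\bigwedge^4U)^{\otimes 2}$ such that
$$h(q(X))=\det X\quad \text{for all } X\in \Pi.$$
It is non-degenerate, and $h^{-1}$ is a Gram tensor of the quartic $64\det Q_z$.
\end{lemma}

\begin{proof}
Call a basis $v_1,\ldots,v_4$ of $U$ \emph{adapted} if $v_4\in\CC p_8$ and $v_1^2+v_2^2+v_3^2\in\Pi$. In such a basis, with coordinates $z_i=Q(v_i,v_4)$ on $V$, the quadrics $Q_z$ and the elements $X\in \Pi$ have the form
$$Q_z=\begin{pmatrix}K&z\\ z^t&0\end{pmatrix},\qquad X=\begin{pmatrix}aI_3&u\\ u^t&b\end{pmatrix}.$$
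Here $K$ is a symmetric $3\times 3$ matrix of linear forms in $z$, and it is general by Proposition \ref{kappa}. Set $\sigma:=2\tr(K^2)-(\tr K)^2$ and $w:=2Kz-(\tr K)z$. Multiplying the matrices gives
\begin{equation}\label{onPi}
q(X)=a\bigl(a\sigma+4\,u^tw+4b\,z^tz\bigr),\qquad \det X=a^2(ab-u^tu).
\end{equation}
We have $\det Q_z=-z^t\adj(K)z$ and $\adj(K)=K^2-(\tr K)K+\frac12\bigl((\tr K)^2-\tr (K^2)\bigr)I_3$. It follows that
\begin{equation}\label{gram}
\sigma\, z^tz-w^tw=4\det Q_z.
\end{equation}
Suppose that the five conics $\sigma,w_1,w_2,w_3,z^tz$ are independent, and let $J$ be their span. By (\ref{onPi}), we must take $h(a\sigma+4u^tw+4bz^tz):=ab-u^tu$. Then $h^{-1}=16(\sigma\cdot z^tz-\sum w_i\cdot w_i)$, and (\ref{gram}) gives the last assertion.

The independence of the five conics and the non-degeneracy of $c$ and $g$ are open conditions on $K$, so one example suffices. Take
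$$K=\begin{pmatrix}0&2z_3&z_2\\2z_3&0&0\\ z_2&0&0\end{pmatrix}.$$
Then $w^t=(6z_2z_3,4z_1z_3,2z_1z_2)$ and $\sigma=4z_2^2+16z_3^2$. The five conics are independent, and $c=\mathrm{diag}(-3,4,-1)$. By (\ref{polar}), the span of the $v_iv_j$ with $i\neq j$ is $g$-orthogonal to the span of the $v_i^2$. On the first span the only non-zero pairings are
$$g(v_1v_4,v_2v_3)=2,\qquad g(v_2v_4,v_1v_3)=-6,\qquad g(v_3v_4,v_1v_2)=6.$$
On the second span, $g$ has the matrix
$$\begin{pmatrix}0&-8&8&-6\\-8&0&0&8\\8&0&0&-2\\-6&8&-2&0\end{pmatrix},$$
whose determinant is $48^2$.
\end{proof}

Our goal is to prove the identity $h(q(X))=\det X$ on the whole image of $\gamma$. Let $\QQ\subset \PP(\Sym^2U)$ be the smooth quadric $g=0$, and let $\Sp^{\pm}$ be the two half-spin representations of $(\Sym^2U,g)$. They are dual to each other, of dimension $16$. We label them so that the maximal isotropic space $\Pi$ corresponds to a pure spinor in $\Sp^+$. There is an equivariant quadratic map $\Gamma:\Sp^+\rightarrow \Sym^2U$ with the following standard properties, see \cite{Ch}, \cite[Section 1]{Mu} and \cite{Ot}.

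\begin{itemize}
\item[(S1)] A spinor $\psi\neq 0$ is pure if and only if $\Gamma(\psi)=0$. The vector $\Gamma(\psi)$ is always isotropic and annihilates $\psi$.
\item[(S2)] If $\psi_0$ is pure with isotropic space $\Pi_0$ and $\Gamma(\psi_0,\psi)=0$, then $\Gamma(\psi)\in \Pi_0$. If $\psi_1\in \Sp^+$ is pure with isotropic space $\Pi_1$, then either $\Gamma(\psi_0,\psi_1)$ spans the line $\Pi_0\cap \Pi_1$, or it is zero and $\dim(\Pi_0\cap\Pi_1)\geq 3$.
\item[(S3)] The spaces $\Sp_X^{\pm}:=\{\psi\in \Sp^{\pm}:X\cdot\psi=0\}$ form vector bundles on $\QQ$ of rank $8$ and determinant $\OO_{\QQ}(-4)$, which annihilate each other. One has $\Gamma(\Sp^+_X)\subset \CC X$.
\item[(S4)] If the isotropic spaces of pure spinors $\psi^{\pm}\in \Sp^{\pm}$ meet in dimension $4$, then $\langle \psi^-,\zeta\psi^+\rangle=0$ for all $\zeta\in \mathfrak{so}_{10}$.
\end{itemize}

For (S2) and (S4) one uses the model $\Sp^+=\bigwedge^0\oplus\bigwedge^2\oplus\bigwedge^4$ of $\Pi_0^{\vee}$, in which $\psi_0=1$ and $\bigwedge^4\Pi_0^\vee\cong\Pi_0$. The $\Pi_0$-component of $\Gamma(a,\omega,\tau)$ is $a\tau-\frac12\omega\wedge\omega$, and the other component is the contraction of $\omega$ with $\tau$. In (S4) one may take $\psi^+=1$ and $\psi^-\in \bigwedge^1$, so that $\psi^-\wedge\zeta\psi^+$ has no component of degree $5$.

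Each isotropic space $p_iU$ lies in one maximal isotropic space of either family. We denote by $\psi_i\in \Sp^+$ and $\psi_i^-\in \Sp^-$ the corresponding pure spinors, and by $\Pi_i$ the isotropic space of $\psi_i$. Thus $\Pi_8=\Pi$.

\begin{proposition}\label{spinors}
The spinors $\psi_1,\ldots,\psi_8$ are independent and can be scaled so that $\gamma(x)=\Gamma(\sum x_i\psi_i)$. The map $\gamma:\PP^7\dashrightarrow \QQ$ is birational onto its image, and the closure of this image contains $\PP(\Pi)$.
\end{proposition}

\begin{proof}
Since $p_ip_j\in\Pi_i\cap\Pi_j$, property (S2) gives $\Gamma(\sum x_i\psi_i)=\sum_{i<j}\lambda'_{ij}x_ix_jp_ip_j$ for certain constants $\lambda_{ij}'$. If $\lambda'_{ij}=0$, then $\Pi_i\cap p_jU$ has dimension at least $2$, so it is not contained in $p_iU$. In that case the generator of $\Pi_i/p_iU\subset \Sym^2(U/p_i)$ is divisible by the image of $p_j$. For a given $i$ this happens for at most two values of $j$. For $i=8$ it never happens, because $\kappa$ is non-degenerate. We may therefore assume that $\lambda'_{8j}=1$ for $j\leq 7$.

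For $x\in T$, the spinor $\psi=\sum_{j\leq 7}x_j\psi_j$ satisfies $\Gamma(\psi_8,\psi)=0$, hence $\Gamma(\psi)\in \Pi$. By (\ref{tangent}), the symmetric tensor $\sum\lambda'_{jk}\,y_jy_k\otimes y_jy_k$ is then a multiple of $\kappa\otimes \kappa$. Proposition \ref{kappa} yields a constant $r$ with $\lambda'_{jk}=r\lambda_{jk}$ for all $j,k\leq 7$, and $r\neq 0$ by the previous paragraph. Multiplying $\psi_8$ by $\sqrt r$ and dividing the other $\psi_j$ by $\sqrt r$, we obtain $\lambda'=\lambda$. The $\psi_i$ are independent, since $\bar S$ is not a cone.

Set $\Lambda:=\langle\psi_1,\ldots,\psi_8\rangle$. By (S1) and (S3), a non-empty fibre $\gamma^{-1}(X)$ is open in the linear space $\PP(\Lambda\cap \Sp^+_X)$, which meets $\bar S$ in a quadric hypersurface. Fibres of positive dimension thus lie in the secant variety of $\bar S$, and the general fibre is a point.

Finally, take $x\in T$ and $x'\in \CC^7$. As $s\rightarrow 0$, the vector $\gamma(x+sx',s^{-1})$ tends to $\gamma(x,0)+p_8\sum x_j'p_j$. By (\ref{rankone}), these limits fill $\Pi$.
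\end{proof}

\begin{lemma}\label{quartics}
A section of $\OO_{\QQ}(4)$ which vanishes to second order along $\PP(p_1U),\ldots,\PP(p_8U)$ has the form $h'(q(X))+r\det X$, where $h'$ is a quadratic form on $J$ and $r\in \CC$.
\end{lemma}

\begin{proof}
Represent the section by a quartic form $\Delta$. We first restrict it to the tensors $xu$. Let $\widetilde{\PP}$ be the blow-up of $\PP(U)$ at the octad. The map $x\mapsto Q(x)$ defines a flat morphism $\pi:\widetilde{\PP}\rightarrow \PP(V^{\vee})$, whose fibres are complete intersection curves and so satisfy $h^0(\OO)=1$. Let $Z\subset \PP(V^{\vee})\times\PP(V^{\vee})$ be the smooth divisor defined by $c$, and put $\widetilde Z:=(\pi\times \pi)^{-1}(Z)$. Multiplication maps $\widetilde Z$ to $\QQ$.

The pull-back of $\Delta$ to $\widetilde Z$ vanishes doubly along the sixteen exceptional divisors. It thus gives a section of $(\pi\times\pi)^*\OO_Z(2,2)$. This section descends to $Z$, and extends to a form of bidegree $(2,2)$ which we may take to be symmetric. For any vector space $A$, the symmetric forms of bidegree $(2,2)$ on $A\times A$ are exactly the quadratic forms on $\Sym^2A$ evaluated on products. Hence there is a quadratic form $h'$ such that $\Delta(xu)-h'(q(xu))$ is divisible by $g(xu)$. The quotient is again symmetric of bidegree $(2,2)$. After subtracting $h'\circ q$ and a multiple of $g$, which preserves the hypothesis, we may assume that $\Delta$ vanishes on all tensors of rank at most $2$.

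The ideal of this locus is generated by the $3\times 3$ minors \cite{Ku}. Therefore
$$\Delta(X)=\tr\bigl(\adj(X)\varphi(X)\bigr)$$
for some endomorphism $\varphi$ of $\Sym^2U$. At a general point $X=p_iu$ the differential $d\Delta$ is a multiple of $dg$. It vanishes on the directions $xu$, while $dg(xu)=2c\bigl(Q(p_i,x)Q(u)\bigr)$ does not vanish identically. Hence $d\Delta=0$ at $X$, which says that $\varphi(p_iu)\in p_iU+uU$. The image of $\varphi(p_iu)$ in $\Sym^2(U/p_i)$ is thus divisible by $u$. The quotient is a regular function on $\PP(U)\setminus\{p_i\}$, so it is constant. We obtain vectors $w_i\in U$ with
\begin{equation}\label{wi}
\varphi(p_iu)-w_iu\in p_iU\quad \text{for all } u\in U.
\end{equation}

Choose $\zeta\in\mathfrak{gl}(U)$ with $\zeta p_i\equiv w_i \bmod p_i$ for $i\leq 5$. Subtracting the action of $\zeta$ from $\varphi$ changes $\Delta$ by a multiple of $\det X$. Now $\varphi$ preserves $p_1U,\ldots,p_5U$. So it is diagonal in the basis $\{p_ip_j\}_{i<j\leq 5}$, with eigenvalues $\epsilon_{ij}$, say.

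For the rest of this proof, rescale the vectors so that $p_1+\cdots+p_5=0$. Write $p_6=\sum a_ip_i$ and $w_6=\sum \alpha_ip_i$, with sums over $i\leq 5$. Then $p_6p_i=\sum_j(a_j-a_i)p_ip_j$. By (\ref{wi}), the vector $\varphi(p_6p_i)-w_6p_i$ lies in $p_6U\cap p_iU$, so it equals $r_ip_6p_i$ for some $r_i\in \CC$. In coordinates,
$$(\epsilon_{ij}-r_i)(a_j-a_i)=\alpha_j-\alpha_i.$$
The $a_i$ are distinct, so exchanging $i$ and $j$ gives $r_i=r_j$. It follows that
$$\epsilon_{ij}(a_j-a_i)+\epsilon_{jk}(a_k-a_j)+\epsilon_{ki}(a_i-a_k)=0.$$
The same relation holds for the coordinates $b_i$ of $p_7$. No four points of the octad are coplanar, so no three of the points $(a_i,b_i)\in\CC^2$ are collinear. Hence $\epsilon_{ij}=\epsilon_{jk}=\epsilon_{ki}$. Thus $\varphi$ is a scalar, and $\Delta$ is a multiple of $\det X$.
\end{proof}

\begin{proposition}\label{image}
Every $X=\gamma(x)$ satisfies $q(X)\in J$ and $h(q(X))=\det X$. The pair $(J,h)$ depends only on $S$, and not on the numbering of the curves $N_i$. Moreover, $S$ determines a square root
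$$o\in \textstyle\bigwedge^5J\otimes\bigl(\bigwedge^4U\bigr)^{\otimes(-5)}\quad\text{of}\quad \det(h^{-1}).$$
\end{proposition}

\begin{proof}
Since $\gamma$ maps to $\QQ$, we have $q(\gamma(x))\in J$. Let $\Delta\in H^0(\OO_{\QQ}(4))$ be the determinant of the map $\Lambda\rightarrow \Sp^+/\Sp^+_X$. By (S1) and (S3), its zero locus is the union of the image of $\gamma$ and of the isotropic $4$-planes of the pure spinors parametrized by $\bar S$. This union has dimension $7$, so $\Delta\neq 0$.

Let $X\in \PP(p_iU)$. Then $\psi_i\in\Lambda\cap \Sp_X^+$. The spinor $\psi_i^-$ annihilates $\Sp^+_X$. It also annihilates every $\psi_j$, because the vector $p_ip_j$ kills both $\psi_i^-$ and $\psi_j$. So $\psi_i$ lies in the kernel of our map and $\psi_i^-$ in the kernel of its transpose. The derivative of $\Delta$ at $X$ in a direction $\zeta X$, with $\zeta\in \mathfrak{so}_{10}$, is therefore a multiple of $\langle\psi_i^-,\zeta\psi_i\rangle$, which vanishes by (S4).

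Lemma \ref{quartics} now gives $\Delta=h'\circ q+r\det$. As $\Delta$ vanishes on $\Pi$, Lemma \ref{explicit} shows that $h'=-rh$, and $r\neq 0$ because $\Delta\neq 0$. This proves the identity. The closure of the image of $\gamma$ contains $\PP(\Pi)$, so the vectors $q(\gamma(x))$ are dense in $J$. Hence $\gamma$ determines $J$ and $h$, and the second assertion follows from Theorem \ref{equations}.

Given an adapted basis, the formula for $h^{-1}$ in Lemma \ref{explicit} shows that a fixed constant times
$$(\sigma\wedge w_1\wedge w_2\wedge w_3\wedge z^tz)\otimes (v_1\wedge v_2\wedge v_3\wedge v_4)^{\otimes(-5)}$$
is a square root of $\det(h^{-1})$. The similitude group of a ternary form is connected, so the adapted bases form a connected set. This root $o_8$ therefore depends only on $(S,N_8)$. In the same way, each curve $N_i$ gives a root $o_i=\pm o_8$. The partition of the eight curves according to the value of $o_i$ has at most two parts and is invariant under monodromy. By $2$-transitivity, all the $o_i$ are equal.
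\end{proof}

\section{Prym curves and vector bundles on plane cubics}

Let $\PP^7=\PP(\Lambda)$ as above. Sending a linear form $\phi$ on $\Lambda$ to $\sum\psi_i/\phi(\psi_i)$ defines a birational map $\PP(\Lambda^{\vee})\dashrightarrow\PP(\Lambda)$, which depends only on the set of nodes of $\bar S$. We use it to regard $\cR_7$ as the moduli space of pairs $(\bar S,x)$ with $x\in \PP^7$.

For a net $V$ and a non-degenerate tensor $X\in \Sym^2U$, we define the plane quartic
$$\Phi_X(z):=q(X)(z)^2-64\det(XQ_z).$$
A \emph{Gram triple} $(V,X,G)$ consists of such $V$ and $X$, and of a Gram tensor $G$ of $\Phi_X$ of rank $4$. Triples are taken up to the action of $GL(U)$, which includes rescaling $X$. An \emph{orientation} of a triple is a bijection between the two rulings of the quadric $X$ and those of the quadric $G$. Recall that the rulings of a tensor of rank $4$ correspond to the two square roots of its determinant, computed on its image.

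\begin{proposition}\label{triple}
A general point $(\bar S,x)\in\cR_7$ determines an oriented Gram triple $(V,X,G)$, in which the pair $(V,X)$ is general. On a dense open subset of $\cR_7$, at most two points give the same unoriented triple.
\end{proposition}

\begin{proof}
Put $X:=\gamma(x)$. For a fixed general net the conic $\kappa$ is general, and the spaces $\Pi$ sweep out a dense subset of $\Sym^2U$ as $\kappa$ varies. By Proposition \ref{spinors}, the pair $(V,X)$ is therefore general. We define
$$G:=q(X)\otimes q(X)-\det X\cdot h^{-1}.$$
By Lemma \ref{explicit}, this is a Gram tensor of $\Phi_X$. Let $J'\subset J$ be the $h$-orthogonal complement of $q(X)$. Since $h(q(X))=\det X\neq 0$, we have $G=-\det X\cdot (h_{|J'})^{-1}$, which has rank $4$. If $\omega\in\bigwedge^4U$ is a square root of $\det X$, then the element $\omega'\in \bigwedge^4J'$ defined by
$$q(X)\wedge\omega'=\omega^{\otimes 5}\otimes o$$
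is a square root of $\det G$. It changes sign with $\omega$, so we obtain an orientation.

From the unoriented triple we recover $h^{-1}$, hence $J$, the quadric $\QQ$ and the spaces $p_iU$. Once one of the two families of maximal isotropic spaces is chosen, Proposition \ref{spinors} recovers $\bar S$ as the locus of pure spinors in $\PP(\Lambda)$, and $x$ as $\gamma^{-1}(X)$.
\end{proof}

We now translate oriented Gram triples, with $(V,X)$ general, into data on a cubic curve. Choose a ruling of $X$. Identify $U$ with the complexified quaternions, so that $X$ is dual to the norm form and the chosen ruling is the one preserved linewise by left multiplication. Let $\mathbf i_1,\mathbf i_2,\mathbf i_3$ be the imaginary units. The self-adjoint operator $XQ_z$ can be written uniquely as
$$u\longmapsto t\,u-\sum_{a,b=1}^3M_{ab}\,\mathbf i_a\,u\,\mathbf i_b,$$
where $t$ and the entries of the $3\times 3$ matrix $M$ are general linear forms in $z$. The group $SO_4$ acts on $M$ through $SO_3\times SO_3$. Changing the ruling replaces $M$ by its transpose.

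\begin{lemma}\label{linear}
One has $\Phi_X=256\Bigl(\sum_{a,b}\adj(M)_{ab}^2-2t\det M\Bigr)$.
\end{lemma}

\begin{proof}
Both sides are invariant under $SO_3\times SO_3$, so it suffices to treat $M=\mathrm{diag}(m_1,m_2,m_3)$. The eigenvalues of $XQ_z$ are then $t\pm m_1\pm m_2\pm m_3$, with an even number of minus signs. We get $q(X)=8(\sum m_a^2-t^2)$ and
$$\det(XQ_z)=t^4-2t^2\sum m_a^2+8t\,m_1m_2m_3+\sum m_a^4-2\sum_{a<b}m_a^2m_b^2,$$
and the formula follows.
\end{proof}

Let $E\subset \PP(V)$ be the smooth cubic $\det M=0$. On $E$ the adjugate matrix has rank one, so $\adj(M)_{ab}=s_a^+s_b^-$. Here $(s_a^{\pm})$ is a basis of sections of a line bundle $L_{\pm}$ of degree $3$, and $L_+\otimes L_-=\OO_E(2)$. Conversely, $(E,\OO_E(1),L_+)$ and the two bases determine $M$ up to a scalar, and every $L_+\neq\OO_E(1)$ of degree $3$ occurs \cite[Section 3]{Be}. We set
$$d_{\pm}:=\sum_a(s_a^{\pm})^2\in H^0(L_{\pm}^{\otimes 2})=\Sym^2H^0(L_{\pm}).$$
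The section $d_\pm$ determines the basis $(s_a^\pm)$ up to $O_3=\pm SO_3$. As $M$ is general, $L_+\not\cong L_-$, and $d_+$ and $d_-$ have no common zero.

The orientation selects a ruling of $G$. This amounts to writing $G=\det B$ for an injective linear map
$$B:A_+\otimes A_-\longrightarrow \Sym^2V^{\vee}=H^0(\OO_E(2)),$$
where $(A_+,A_-)$ is an ordered pair of $2$-dimensional spaces. The other ruling corresponds to the other order. After absorbing a constant, Lemma \ref{linear} gives
\begin{equation}\label{onE}
\det B=d_+d_-\quad\text{on } E.
\end{equation}
Conversely, if (\ref{onE}) holds, there is exactly one linear form $t$ for which $\det B$ becomes a Gram tensor of $\Phi_X$. An oriented triple is therefore equivalent to the data
\begin{equation}\label{data}
\bigl(E,\ \OO_E(1),\ L_{\pm},\ [d_{\pm}],\ A_{\pm},\ [B]\bigr),
\end{equation}
subject to (\ref{onE}) up to a scalar, and taken modulo the simultaneous exchange of all signs.

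Fix volume forms on $A_{\pm}$. View $B$ as a map $A_+\otimes \OO_E\rightarrow A_-\otimes\OO_E(2)$, with adjugate $B^*$. By (\ref{onE}), the map
$$\begin{pmatrix}d_+&B^*\\B&d_-\end{pmatrix}:\ (A_+\otimes L_+^{-1})\oplus (A_-\otimes L_-^{-1})\longrightarrow (A_+\otimes L_+)\oplus (A_-\otimes L_-)$$
has rank $2$ at every point of $E$. Its image $\E$ is a vector bundle of rank $2$, equipped with subspaces $A_{\pm}\subset H^0(\E\otimes L_{\pm})$. The determinant of $A_{\pm}\otimes L_{\pm}^{-1}\rightarrow \E$ has the same divisor as $d_{\pm}$, so $\det\E\cong \OO_E$. Up to scalars, $d_+$, $d_-$ and $B$ are recovered from $(\E,A_\pm)$ by taking wedge products of sections. Thus the data (\ref{data}) and the object
\begin{equation}\label{object}
\Bigl(E,\ \OO_E(1),\ \E,\ \bigl\{(L_+,A_+),(L_-,A_-)\bigr\}\Bigr)
\end{equation}
determine each other.

\begin{lemma}\label{count}
Consider an irreducible $18$-dimensional family of isomorphism classes of oriented Gram triples, with $(V,X)$ general. For its general member the object (\ref{object}) belongs to $\cT$, and the family maps birationally onto $\cT$.
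\end{lemma}

\begin{proof}
An automorphism of $\E$ preserving $A_+$ and $A_-$ multiplies $B$ by a scalar. Since $B$ is injective, it acts as a scalar on $A_+\otimes A_-$, hence on $A_+$ and on $\E$. The triple $(E,\OO_E(1),L_+)$ depends on $2$ moduli. We now use Atiyah's classification \cite{At} of bundles on $E$.

If $\E$ is unstable, then $\E=\xi\oplus\xi^{-1}$ with $\deg\xi>0$. Both bundles $L_{\pm}\otimes\xi^{-1}$ have sections and $L_+\not\cong L_-$, so $\deg\xi\leq 2$. Thus $h^0(\E\otimes L_{\pm})=6$ and $\dim \mathrm{Aut}(\E)\geq 4$. Such objects depend on at most $2+1+16-3=16$ moduli.

There are only finitely many semistable bundles with trivial determinant which are not of the form $\xi\oplus\xi^{-1}$ with $\xi^{\otimes 2}\neq \OO_E$. They satisfy $h^0(\E\otimes L_\pm)=6$ and $\dim\mathrm{Aut}(\E)\geq 2$, and account for at most $2+16-1=17$ moduli.

The general member of the family thus lies in $\cT$. The resulting map is generically injective, and $\cT$ is irreducible of dimension $18$.
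\end{proof}

\noindent\emph{Proof of Theorem \ref{model}.}
By Proposition \ref{triple}, the oriented triples coming from $\cR_7$ form an irreducible family of dimension $18$. Lemma \ref{count} gives a dominant map $\Psi:\cR_7\dashrightarrow\cT$. The lemma also applies to the family obtained by reversing all orientations. Reversal therefore defines a birational involution $\iota$ of $\cT$. It is non-trivial, because a general net has no automorphisms. By the last assertion of Proposition \ref{triple}, the composition
$$\cR_7\stackrel{\Psi}{\dashrightarrow}\cT\stackrel{2:1}{\dashrightarrow}\cT/\iota$$
has degree at most $2$. Hence $\Psi$ is birational.
\hfill$\Box$

\section{The rationality of $\cR_7$}

It remains to parametrize $\cT$. We write $\sim$ for birational equivalence and $\Res$ for Weil restriction, and we put $L_{\pm}=\rho^{\pm1}(1)$ with $\rho\in \Pic^0(E)$. Projecting $A_+$ and $A_-$ to the two summands of $\E$ produces four pencils, one in each of the spaces $H^0(\rho^{\pm1}\otimes\xi^{\pm1}(1))$. Let $\cB$ be the $11$-dimensional moduli space of
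$$\bigl(E,\ \OO_E(1),\ \{\rho,\rho^{-1}\},\ \{\xi,\xi^{-1}\}\bigr)$$
together with four such pencils.

A general object of $\cB$ has no automorphisms, so there is a universal curve $E$ over $k:=\CC(\cB)$. The classes $\OO_E(1)$, $\rho$ and $\xi$ are points of its Picard scheme. They are defined, respectively, over $k$ and over quadratic extensions $k_{\rho}$ and $k_{\xi}$. The four pencils are the conjugates of a single pencil defined over $k_4:=k_{\rho}\otimes_k k_{\xi}$.

We denote by $\ob$ the homomorphism which assigns to a point of the Picard scheme the Brauer class obstructing its representation by a line bundle. For a point of degree $3$, this is the class of the Severi--Brauer surface formed by its effective divisors.

\begin{lemma}\label{brauer}
The classes $\OO_E(1)$, $\rho$ and $\xi$ are represented by line bundles over $k$, $k_{\rho}$ and $k_{\xi}$ respectively.
\end{lemma}

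\begin{proof}
Since $3\ob(\OO_E(1))=0$, the curve $E$ has a divisor of degree $9$ over $k$. Every obstruction class therefore has odd order, and its vanishing can be tested over $k_4$. A Severi--Brauer surface containing a line is split. Hence $\ob(\OO_E(1))\pm\ob(\rho)\pm\ob(\xi)=0$ over $k_4$ for all choices of signs, and all three classes vanish.
\end{proof}

\begin{proposition}\label{seven}
One has $\cT\sim \cB\times \PP^7$.
\end{proposition}

\begin{proof}
By Lemma \ref{brauer}, the bundle $\E$ is defined over $k$ as the direct image of $\xi$. Its automorphism group is the torus $\Res_{k_{\xi}/k}\mathbf G_m$. The universal pencil is a $2$-dimensional $k_4$-vector space
$$P\subset H^0\bigl(E_{k_4},\rho\otimes\xi(1)\bigr)=H^0\bigl(E_{k_{\rho}},\E\otimes L_+\bigr).$$
The generic fibre of $\cT\dashrightarrow\cB$ is birational to the quotient of $\Res_{k_{\rho}/k}G(2,P)$ by this torus, where $P$ is regarded as a $4$-dimensional space over $k_{\rho}$.

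A $k_4$-basis of $P$ gives an invariant affine chart $\mathrm{End}_{k_{\rho}}(k_4)=k_4\oplus k_4\tau$ of the Grassmannian, where $\tau$ generates $\mathrm{Gal}(k_4/k_{\rho})$. An element $a$ of the torus acts trivially on the first summand and multiplies the second one by $a/\tau(a)$. Choose coordinates $(f_1,f_2)$ on $k_4\tau\cong k_{\xi}^{2}$. The general orbits in this summand are classified by $f_2/f_1\in k_{\xi}$ and by the norm of $f_1$. The quotient is thus $k$-rational, of dimension $4+2+1=7$.
\end{proof}

A \emph{split conic} on $(E,\OO_E(1))$ is an unordered pair $\{D_+,D_-\}$ of effective divisors of degree $3$ with $D_++D_-\in|\OO_E(2)|$. Let $\mathcal D$ be the moduli space of pairs $(E,\OO_E(1))$ endowed with a divisor in $|\OO_E(1)|$ and an ordered pair of split conics.

\begin{proposition}\label{six}
One has $\cB\times\PP^6\sim\mathcal D\times \PP^4$.
\end{proposition}

\begin{proof}
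Let $\cB'$ parametrize objects of $\cB$ together with one divisor in each of the systems $|\OO_E(1)|$, $|\rho(1)|$ and $|\rho^{-1}(1)|$. By Lemma \ref{brauer}, the generic fibre of $\cB'\dashrightarrow \cB$ is $\PP^2\times\Res_{k_{\rho}/k}\PP^2$. Hence $\cB'\sim\cB\times\PP^6$.

Forgetting the four pencils maps $\cB'$ to a moduli space $\cB''$, whose general object again has no automorphisms. Let $l:=\CC(\cB'')$, and define $l_{\rho}$, $l_{\xi}$, $l_4$ as before. Since $\OO_E(1)$ and $\rho(1)$ are now represented by divisors, their obstructions vanish. Let $\Sigma:=|\xi(1)|$, a Severi--Brauer surface over $l_{\xi}$. Over $l_4$ it has the same Brauer class as $|\rho\otimes\xi(1)|$, so the two surfaces are isomorphic. The generic fibre of $\cB'\dashrightarrow \cB''$ is therefore
$$\Res_{l_{\xi}/l}\bigl(\Res_{l_4/l_{\xi}}\Sigma^{\vee}\bigr),$$
where $\Sigma^{\vee}$ is the surface of lines in $\Sigma$.

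Intersecting two conjugate lines defines a map $\Res_{l_4/l_{\xi}}\Sigma^{\vee}\dashrightarrow \Sigma$. As $\Sigma$ splits over its own function field, the generic fibre of this map is birational to a Weil restriction of $\PP^1$. Thus $\Res_{l_4/l_{\xi}}\Sigma^{\vee}\sim\Sigma\times\PP^2$ over $l_\xi$, and the generic fibre of $\cB'\dashrightarrow\cB''$ is birational to $(\Res_{l_{\xi}/l}\Sigma)\times \PP^4$.

The variety $\Res_{l_{\xi}/l}\Sigma$ parametrizes pairs of divisors in $|\xi(1)|\times|\xi^{-1}(1)|$, that is, second split conics. Its total space over $\cB''$ is $\mathcal D$.
\end{proof}

\begin{proposition}\label{last}
The variety $\mathcal D$ is rational, of dimension $13$.
\end{proposition}

\begin{proof}
A general split conic gives an extension
$$0\longrightarrow \OO_E\longrightarrow \OO_E(D_+)\oplus\OO_E(D_-)\longrightarrow \OO_E(2)\longrightarrow 0,$$
from which it can be recovered. Split conics on $E$ form a $5$-dimensional family. They are thus birationally parametrized by $\PP(H^0(\OO_E(2))^{\vee})=\PP(\Sym^2V)$, where $E\subset \PP(V)$. Consequently
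$$\mathcal D\sim\Bigl(\PP(\Sym^3V^{\vee})\times\PP(V^{\vee})\times\PP(\Sym^2V)\times\PP(\Sym^2V)\Bigr)/PGL(V).$$

The group acts generically freely on the product of the last three factors. We normalize the first dual conic to the identity and the second one to diagonal form. The quotient of this product becomes $(\PP^2\times \PP^2)/(\mathbb Z_2^{2}\rtimes\mathfrak S_3)$, where the sign changes act on the line only. Squaring the coordinates of the line reduces it to $(\PP^2\times\PP^2)/\mathfrak S_3$, with the permutation action on both factors. By the no-name lemma \cite{CTS}, this is birational to $(\PP^2/\mathfrak S_3)\times\PP^2$, which is rational.

Finally, the first factor is the projectivization of the $PGL(V)$-module $\Sym^3V^{\vee}\otimes\det V$. A second application of the no-name lemma gives $\mathcal D\sim\PP^4\times\PP^9$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
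Theorem \ref{model} and Propositions \ref{seven}, \ref{six} and \ref{last} give
$$\cR_7\ \sim\ \cT\ \sim\ \cB\times\PP^7\ \sim\ \mathcal D\times\PP^5\ \sim\ \PP^{18}.$$
\hfill$\Box$

\begin{thebibliography}{aaaaa}
\bibitem[At]{At} M. F. Atiyah, {\em Vector bundles over an elliptic curve}, Proceedings of the London Mathematical Society \textbf{7} (1957), 414--452.
\bibitem[Be]{Be} A. Beauville, {\em Determinantal hypersurfaces}, Michigan Mathematical Journal \textbf{48} (2000), 39--64.
\bibitem[Bl]{Bl} S. Bloch, {\em Semi-regularity and de Rham cohomology}, Inventiones Math. \textbf{17} (1972), 51--66.
\bibitem[Cat]{Cat} F. Catanese, {\em On the rationality of certain moduli spaces related to curves of genus $4$}, Springer Lecture Notes in Mathematics \textbf{1008} (1983), 30--50.
\bibitem[Ch]{Ch} C. Chevalley, {\em The algebraic theory of spinors}, Columbia University Press 1954.
\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, {\em The rationality problem for fields of invariants under linear algebraic groups}, in: Algebraic groups and homogeneous spaces, Narosa 2007, 113--186.
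\bibitem[Do1]{Do1} I. Dolgachev, {\em Rationality of $\cR_2$ and $\cR_3$}, Pure and Applied Mathematics Quarterly \textbf{4} (2008), 501--508.
\bibitem[Do2]{Do2} I. Dolgachev, {\em Classical algebraic geometry: A modern view}, Cambridge University Press 2012.
\bibitem[DO]{DO} I. Dolgachev and D. Ortland, {\em Point sets in projective spaces and theta functions}, Ast\'erisque \textbf{165} (1988).
\bibitem[Don]{Don} R. Donagi, {\em The unirationality of $\cA_5$}, Annals of Mathematics \textbf{119} (1984), 269--307.
\bibitem[FV1]{FV1} G. Farkas and A. Verra, {\em Moduli of theta-characteristics via Nikulin surfaces}, Mathematische Annalen \textbf{354} (2012), 465--496.
\bibitem[FV2]{FV2} G. Farkas and A. Verra, {\em Prym varieties and moduli of polarized Nikulin surfaces}, Advances in Mathematics \textbf{290} (2016), 314--328, arXiv:1503.05967.
\bibitem[FV3]{FV3} G. Farkas and A. Verra, {\em The uniruledness of the Prym moduli space of genus $9$}, arXiv:2310.09084.
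\bibitem[FS]{FS} R. Friedman and R. Smith, {\em The generic Torelli theorem for the Prym map}, Inventiones Math. \textbf{67} (1982), 473--490.
\bibitem[ILS]{ILS} E. Izadi, M. Lo Giudice and G. Sankaran, {\em The moduli space of \'etale double covers of genus $5$ curves is unirational}, Pacific Journal of Mathematics \textbf{239} (2009), 39--52.
\bibitem[KLV]{KLV} A. L. Knutsen, M. Lelli-Chiesa and A. Verra, {\em Half Nikulin surfaces and moduli of Prym curves}, arXiv:1708.07339.
\bibitem[Ku]{Ku} R. Kutz, {\em Cohen--Macaulay rings and ideal theory in rings of invariants of algebraic groups}, Transactions of the American Mathematical Society \textbf{194} (1974), 115--129.
\bibitem[Mu]{Mu} S. Mukai, {\em Curves and symmetric spaces, I}, American Journal of Mathematics \textbf{117} (1995), 1627--1644.
\bibitem[Ot]{Ot} G. Ottaviani, {\em Spinor bundles on quadrics}, Transactions of the American Mathematical Society \textbf{307} (1988), 301--316.
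\bibitem[PSV]{PSV} D. Plaumann, B. Sturmfels and C. Vinzant, {\em Quartic curves and their bitangents}, Journal of Symbolic Computation \textbf{46} (2011), 712--733.
\bibitem[RO]{RO} \'A. D. R\'ios Ortiz, {\em The moduli of curves is stably rational for $g\leq 10$}, arXiv:2612.18104.
\bibitem[SD]{SD} B. Saint-Donat, {\em Projective models of $K3$ surfaces}, American Journal of Mathematics \textbf{96} (1974), 602--639.
\bibitem[V1]{V1} A. Verra, {\em A short proof of the unirationality of $\cA_5$}, Indagationes Math. \textbf{46} (1984), 339--355.
\bibitem[V2]{V2} A. Verra, {\em Geometry of genus $8$ Nikulin surfaces and rationality of their moduli}, arXiv:1509.03364.
\end{thebibliography}
\end{document}
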